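# Counting linear extensions of two-dimensional posets in subexponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the linear extensions of an $n$-element poset of dimension two can be counted exactly in time $2^{O(\sqrt n\log n)}$. The best previous bound was $O(1.791^n)$. Under the randomized Exponential Time Hypothesis, our exponent is optimal up to the logarithmic factor, and dimension three admits no $2^{o(n/\log n)}$ algorithm. We also give a polynomial-time algorithm for two-dimensional posets of bounded height.

## 1. Introduction

Let $e(P)$ be the number of linear extensions of an $n$-element poset $P$. The *dimension* of $P$ is the least number of linear orders whose intersection is $P$. Its *height* is the largest number of elements in a chain.

### Previous results

Computing $e(P)$ is #P-complete (Brightwell and Winkler [BW]). It remains so in dimension two, and also in height two (Dittmer and Pak [DP]). Dynamic programming over downsets takes time $O(n2^n)$.

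Kozma [K] obtained $O(1.8172^n)$ for two-dimensional posets and asked for a faster algorithm. Oka [O] then obtained $33^{n/6}n^{O(1)}=O(1.791^n)$ for all posets. To my knowledge, this is the best previous worst-case bound in dimension two as well. Kozma and Tan [KT] achieve $O(2.829^n)$ time in polynomial space. Cooper and Kirkpatrick [CK] obtain subexponential time for the two-dimensional posets of almost all permutations, but not in the worst case.

### New results

**Theorem 1.** For every $n$-element poset $P$ of dimension at most two, $e(P)$ can be computed deterministically in time $n^{O(\sqrt n)}$.

**Theorem 2.** If moreover $P$ has height $h$, then $e(P)$ can be computed deterministically in time $n^{6h+O(1)}$.

The *randomized Exponential Time Hypothesis* (rETH) states that, for some $c>0$, no bounded-error randomized algorithm decides $N$-variable 3-SAT in time $2^{cN}$.

**Theorem 3.** Assume rETH. Then $e(P)\bmod 3$, and hence $e(P)$, cannot be computed

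1. in time $2^{o(\sqrt n)}$ for posets of dimension at most two;
2. in time $2^{o(n/\log n)}$ for posets of dimension at most three.

The constant in the exponent of Theorem 1 is large, and I have not tried to optimize it. Oka's bound for arbitrary posets is not improved here.

### Method and credit

For Theorem 1, we place the elements of $P$ in the plane and treat a labelling of $P$ as a lifting into three dimensions. After an exponential change of coordinates, a labelling preserves order exactly when the lifted points are the vertices of a convex surface. Convexity can be checked edge by edge, so the triangulation-counting theorem of Marx and Miltzow [MM] applies. The exponential change of coordinates is the device behind the hull complexes of Bayer and Sturmfels [BS].

Theorem 2 is proved from scratch. Its recursion has two boundary paths and one splitting path, in the style of Anagnostou and Corneil [AC].

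For Theorem 3, the idea of counting linear extensions modulo a prime comes from [BW, DP], and that of combining Unique 3-SAT with arithmetic modulo 3 comes from Dell et al. [D+]. Other borrowed devices are credited where they are used.

## 2. From linear extensions to labellings

In Sections 2–4, $P$ has dimension at most two and $n\ge2$ elements. Write $[n]=\{1,\dots,n\}$. Two linear orders realizing $P$ can be found in polynomial time [MS]. So we may assume given bijections $x,y:P\to[n]$ with

$$u\prec v\iff x_u<x_v\text{ and }y_u<y_v .$$

Suppose each $v\in P$ has a list $\Lambda_v\subseteq[K]$, and the lists are pairwise disjoint. A *labelling* is a map $f$ with $f(v)\in\Lambda_v$ for all $v$. It is automatically injective. It is *admissible* if $u\prec v$ implies $f(u)<f(v)$.

**Lemma 4.** Computing $e(P)$ reduces in polynomial time to $n$ counts of admissible labellings of $P$, each with $K=n^2$.

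*Proof.* Let $\Omega(k)$ count the maps $z:P\to\{0,\dots,k-1\}$ with $z(u)\le z(v)$ whenever $u\prec v$. For $k=n$, the surjective maps of this kind are the linear extensions. Inclusion–exclusion gives

$$e(P)=\sum_{k=1}^n(-1)^{n-k}\binom nk\Omega(k).$$

Take $\Lambda_v=\{x_v+nj:0\le j<k\}$ and write $f(v)=x_v+nz(v)$. These lists are disjoint. If $u\prec v$, then $0<x_v-x_u<n$, so $f(u)<f(v)$ if and only if $z(u)\le z(v)$. Hence $\Omega(k)$ is the number of admissible labellings. ∎

## 3. The subexponential algorithm

### 3.1 Annotated triangulations

Let $S$ be a set of $N$ points in the plane, no three collinear and no four cocircular. A *triangulation* of $S$ is a maximal set of non-crossing segments with endpoints in $S$. In particular, it uses every point. An *annotated triangulation* also assigns a string to each vertex and each edge.

An *annotated triangle* is a triangle spanned by three points of $S$ and containing no other point of $S$, together with a string for each of its vertices and sides. Given a list $L$ of annotated triangles, an annotated triangulation is *valid* if all its annotated triangles belong to $L$. All strings have length $N^{O(1)}$.

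**Theorem A** (Marx and Miltzow [MM], theorem "Counting Annotated Triangulations"). The valid annotated triangulations can be counted in time

$$N^{(11+o(1))\sqrt N}\,|L|^{(12+o(1))\sqrt N}.$$

Our coordinates will be integers with polynomially many bits, so exact geometric tests add only a polynomial factor.

### 3.2 The lifting

Put $B=4^{n+1}$, $C=64B^3$ and $D=C^{n+2}$. Introduce two new symbols $a,b$, and define points $q_v=(X_v,Y_v)$ by

$$q_v=(4^{x_v},C^{y_v})\quad(v\in P),\qquad q_a=(B,0),\qquad q_b=(0,C^{n+1}).$$

Let $S$ be the set of these $n+2$ points. It does not depend on any labelling.

A labelling $f$, admissible or not, defines heights

$$Z_a=1,\qquad Z_b=D,\qquad Z_v=D^{K+2-f(v)}\quad(v\in P),$$

and lifted points $\hat q_v=(X_v,Y_v,Z_v)$. In each of the three coordinates, the $n+2$ values are distinct.

**Lemma 5.** No three points of $S$ are collinear and no four are cocircular. For every labelling, no four lifted points are coplanar.

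*Proof.* A nonzero integer polynomial has no root larger than the sum of the absolute values of its coefficients. We apply this to three determinants.

For three points, view the determinant with rows $(1,X,Y)$ as a polynomial in $C$. Its leading coefficient is a difference of two distinct $X$-values, so it is nonzero. The absolute coefficients sum to at most $6B<C$.

For four points with $Y_1<Y_2<Y_3<Y_4$, view the determinant with rows $(1,X,Y,X^2+Y^2)$ as a polynomial in $C$. The highest power comes only from $Y_3Y_4^2$ and has coefficient $\pm(X_1-X_2)\neq0$. The absolute coefficients sum to at most $48B^3<C$.

For four lifted points, view the determinant with rows $(1,X,Y,Z)$ as a polynomial in $D$. It has four terms with distinct exponents. Their coefficients are determinants of the first kind, so they are nonzero and have absolute value at most $6BC^{n+1}$. Finally, $24BC^{n+1}<D$. ∎

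Call a triangulation of $S$ *$f$-convex* if every interior edge $uv$, with incident triangles $uvw$ and $uvw'$, satisfies

$$\hat q_{w'}\text{ lies strictly above the plane through }\hat q_u,\hat q_v,\hat q_w. \tag{1}$$

This condition is symmetric in $w$ and $w'$, because they lie on opposite sides of $uv$.

**Lemma 6.** If $f$ is admissible, then $S$ has exactly one $f$-convex triangulation. Otherwise it has none.

*Proof.* Let $H$ be the convex hull of the lifted points.

*Existence.* Let $f$ be admissible. For $v\in P$, consider the linear functional

$$\lambda_v(X,Y,Z)=X/X_v+Y/Y_v+Z/Z_v .$$

It equals $3$ at $\hat q_v$. Every other lifted point $\hat q_w$ has some coordinate at least four times the corresponding coordinate of $\hat q_v$. This is clear if $w\in\{a,b\}$, if $x_w>x_v$, or if $y_w>y_v$. In the remaining case $w\prec v$, so $f(w)<f(v)$ and $Z_w\ge DZ_v$. All coordinates are nonnegative, so $\lambda_v(\hat q_w)\ge4$.

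Thus $\hat q_v$ is the unique minimizer over $H$ of a functional with positive $Z$-coefficient. It is therefore a vertex of the lower boundary of $H$. So are $\hat q_a$ and $\hat q_b$, since they uniquely maximize $X$ and $Y$, respectively.

By Lemma 5 the lower facets of $H$ are triangles. They project to a triangulation that uses all of $S$. It satisfies (1) because $H$ is convex and no four lifted points are coplanar.

*Uniqueness.* Let $f$ be any labelling and $T$ an $f$-convex triangulation. Let $g:\operatorname{conv}S\to\mathbb R$ be affine on each triangle of $T$, with $g(q_v)=Z_v$ for all $v$.

Along a segment that avoids $S$, condition (1) says that the slope of $g$ increases at every edge crossing. So $g$ is convex on such segments, and by continuity it is convex everywhere.

Consequently, all lifted points lie on or above the plane of each lifted triangle of $T$. By Lemma 5, each lifted triangle is a lower facet of $H$. The triangles cover $\operatorname{conv}S$, so $T$ is the projection of the lower boundary of $H$.

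*Necessity.* Keep $f,T,g$ as in the previous part, and let $u\prec v$. For $0\le t\le1$ put

$$\alpha(t)=\frac{X_v-tX_u}{B}>0,\qquad \beta(t)=\frac{Y_v-tY_u}{C^{n+1}}>0 .$$

Then $q_v=tq_u+\alpha(t)q_a+\beta(t)q_b$. The sum $t+\alpha(t)+\beta(t)$ is at most $1/2$ at $t=0$ and exceeds $1$ at $t=1$. It equals $1$ somewhere in between, so $q_v\in\operatorname{conv}\{q_u,q_a,q_b\}$.

Convexity of $g$ now gives $Z_v\le\max(Z_u,Z_a,Z_b)$. Since $Z_a,Z_b<Z_v$ and the heights are distinct, $Z_v<Z_u$. That is, $f(u)<f(v)$. Hence $f$ is admissible. ∎

### 3.3 Proof of Theorem 1

Give each of $a$ and $b$ one dummy label. A *labelled point* is a point of $S$ with one of its permitted labels, and it determines a lifted point. The lists are disjoint, so there are at most $K+2$ labelled points. Direct each segment towards its endpoint with larger $X$-coordinate.

Let $L$ consist of the annotated triangles with the following properties.

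- Each vertex carries one of its permitted labels.
- Each side on the boundary of $\operatorname{conv}S$ carries the empty string.
- Each other side $uv$ carries an ordered pair of labelled points, the first strictly to the left of $uv$ and the second strictly to the right. The member of the pair on the same side as the triangle is the triangle's third vertex, with its label. The pair and the labelled endpoints $u,v$ satisfy (1).

A member of $L$ is specified by at most six labelled points. So $|L|=O(K^6)$, and $L$ can be built in time polynomial in $n$ and $K$.

In a valid annotated triangulation $T$, the vertex strings give a labelling $f$. The two triangles at an interior edge force its string to be the pair of opposite vertices with their labels. Thus $T$ is $f$-convex, and $(f,T)$ determines all the strings. Conversely, every pair $(f,T)$ with $T$ being $f$-convex yields a valid annotated triangulation.

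By Lemma 6, valid annotated triangulations are therefore in bijection with admissible labellings. With $K=n^2$, Theorem A counts them in time $n^{O(\sqrt n)}$. Lemma 4 completes the proof. ∎

## 4. Bounded height

Write $u\sqsubset v$ if $x_u<x_v$ and $y_u>y_v$. This relation is transitive. Distinct elements $u,v$ are incomparable in $P$ exactly when $u\sqsubset v$ or $v\sqsubset u$.

A *flag* is a nonempty sequence $\sigma=((p_1,t_1),\dots,(p_r,t_r))$ with

$$p_1\prec\dots\prec p_r,\qquad t_1<\dots<t_r,\qquad t_i\in\Lambda_{p_i}.$$

Put $t_0=0$ and $\operatorname{end}(\sigma)=t_r$. A flag is determined by its labels, so there are at most $K^h$ flags.

For an integer $1\le t\le\operatorname{end}(\sigma)$, let $i$ be the index with $t_{i-1}<t\le t_i$. Define $\sigma(t)=p_i$, and let $\sigma[t]$ be the prefix of $\sigma$ of length $i$.

Write $\sigma\to\tau$ if both of the following hold:

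- **(a)** $\tau$ is not a prefix of $\sigma$ (in particular, $\tau\ne\sigma$);
- **(b)** for every $t\le\min(\operatorname{end}\sigma,\operatorname{end}\tau)$, either $\sigma[t]=\tau[t]$ or $\sigma(t)\sqsubset\tau(t)$.

A sequence of flags is *coherent* if $\sigma_i\to\sigma_j$ for all $i<j$.

**Lemma 7.** Admissible labellings are in bijection with coherent sequences of $n$ flags.

*Proof.* Compare flags lexicographically by $(x_{p_1},x_{p_2},\dots)$, with a proper prefix coming first. If $\sigma\to\tau$, then $\sigma$ strictly precedes $\tau$. Indeed, either $\sigma$ is a proper prefix of $\tau$, or they first differ at some entry $i$, and we apply (b) at $t=t_{i-1}+1$. So a set of flags has at most one coherent ordering.

*From labellings to sequences.* Let $f$ be admissible. For non-minimal $v$, let $\pi(v)$ be the element $u\prec v$ with the largest label. Define $\sigma_v$ by appending $(v,f(v))$ to $\sigma_{\pi(v)}$, or to the empty sequence if $v$ is minimal.

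If $p=\sigma_v(t)$, then $\sigma_v[t]=\sigma_p$, and $p$ is a minimal element of $\{w:f(w)\ge t\}$.

Suppose $\sigma_u$ lexicographically precedes $\sigma_v$. We show $\sigma_u\to\sigma_v$. Condition (a) is clear. Let $s$ be the last label of their longest common prefix, or $0$ if that prefix is empty. Then (b) holds for $t\le s$.

For $s<t\le\min(f(u),f(v))$, the prefixes $\sigma_u[t]$ and $\sigma_v[t]$ differ. So $p=\sigma_u(t)$ and $q=\sigma_v(t)$ are distinct minimal elements of the same set, and are incomparable. At $t=s+1$ we have $x_p<x_q$, so $p\sqsubset q$.

When $t$ increases by one within this range, at most one of $p,q$ changes, because $f$ is injective. If $p$ changes to $p'\succ p$, then $y_{p'}>y_p>y_q$, so incomparability gives $p'\sqsubset q$. If $q$ changes to $q'\succ q$, then $x_{q'}>x_q>x_p$, so $p\sqsubset q'$. This proves (b). The sorted flags $\sigma_v$ thus form a coherent sequence, and this sequence determines $f$.

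*Every coherent sequence of $n$ flags arises in this way.* By (b), any two of its flags satisfy

$$\text{if }\sigma(t)\text{ and }\tau(t)\text{ are equal or comparable, then }\sigma[t]=\tau[t]. \tag{2}$$

Suppose $(u,s)$ is an entry of $\sigma$ and $(v,t)$ is an entry of $\tau$, with $u\preceq v$ and $t\le s$. Then $\sigma(t)\preceq u\preceq v=\tau(t)$. By (2), $\sigma[t]=\tau[t]$, which forces $u=v$ and $s=t$.

It follows that each element has at most one label throughout the sequence, and that labels strictly increase along $\prec$. Two flags ending in the same element have the same last label, and hence are equal by (2). So each element of $P$ ends exactly one of the $n$ flags, and the labels form an admissible labelling $f$.

Finally, let $(p_i,t_i)$ be an entry of a flag $\tau$ in the sequence, and let $u\prec p_i$. Then $f(u)<t_i$. If $f(u)>t_{i-1}$, then $\tau(f(u))=p_i$, while the flag $\sigma$ ending in $u$ has $\sigma(f(u))=u$. This contradicts (2), so $f(u)\le t_{i-1}$. Hence $p_1$ is minimal and $p_{i-1}=\pi(p_i)$ for $i>1$. The flags are therefore exactly the $\sigma_v$. ∎

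**Lemma 8.** If $\sigma\to\rho\to\tau$ and $\operatorname{end}\rho\ge\min(\operatorname{end}\sigma,\operatorname{end}\tau)$, then $\sigma\to\tau$.

*Proof.* Condition (b) follows from the transitivity of $\sqsubset$. For (a), suppose $\tau$ is a prefix of $\sigma$, and let $t=\operatorname{end}\tau$. Then $\sigma(t)=\tau(t)$, so neither $\sigma(t)\sqsubset\rho(t)$ nor $\rho(t)\sqsubset\tau(t)$ can hold. Hence $\rho[t]=\tau[t]=\tau$, contradicting $\rho\to\tau$. ∎

**Proof of Theorem 2.** Add two sentinels $\bot,\top$ with $\operatorname{end}=\infty$. Declare $\bot\to\top$, and $\bot\to\sigma\to\top$ for every flag $\sigma$.

For $\alpha\to\beta$, let $N(\alpha,\beta,j)$ count the coherent sequences $(\alpha,\sigma_1,\dots,\sigma_j,\beta)$ in which every $\operatorname{end}\sigma_i$ is less than $\min(\operatorname{end}\alpha,\operatorname{end}\beta)$. Then $N(\alpha,\beta,0)=1$. We claim that for $j\ge1$,

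$$N(\alpha,\beta,j)=\sum_{\substack{\rho:\ \alpha\to\rho\to\beta\\ \operatorname{end}\rho<\min(\operatorname{end}\alpha,\operatorname{end}\beta)}}\ \sum_{i=0}^{j-1}N(\alpha,\rho,i)\,N(\rho,\beta,j-1-i).$$

The flags of a coherent sequence have distinct last labels, by (2) and the disjointness of the lists. So a sequence counted on the left splits uniquely at the inner flag $\rho$ with the largest last label.

Conversely, join two sequences counted on the right at $\rho$. Take $\sigma$ before $\rho$ and $\tau$ after it. If $(\sigma,\tau)=(\alpha,\beta)$, or if one of them is a sentinel, then $\sigma\to\tau$ is given. Otherwise one of them has a smaller last label than $\rho$, and Lemma 8 applies. This proves the recurrence.

By Lemma 7, $N(\bot,\top,n)$ is the number of admissible labellings. Evaluating the recurrence takes $O(n^2(K^h+2)^3)$ steps, each of polynomial bit complexity. Now apply Lemma 4 with $K=n^2$. ∎

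## 5. Lower bounds

We use the following known result.

**Theorem B** (Calabro et al. [C+]; stated in this form in [D+, §2]). Under rETH, no $2^{o(m)}$-time algorithm decides satisfiability of 3-CNF formulas with $m$ clauses that are promised to have at most one satisfying assignment.

We encode such a formula first as a polynomial, then as a graph, and finally as a poset.

### 5.1 Two rules for polynomials

All polynomials in this section are over $\mathbb F_3$. Call a polynomial $F$ in $N$ variables *balanced* if it is homogeneous of degree $2N$. Let $\kappa(F)$ be the coefficient of the product of the squares of all its variables.

The sum $\sum_{t\in\mathbb F_3}t^j$ is $0$ for $j=0,1$ and is $-1$ for $j=2$. As in the Chevalley–Warning theorem, every polynomial of degree less than $2N$ therefore sums to zero over $\mathbb F_3^N$. For balanced $F$, the same observation gives

$$\sum_{c\in\mathbb F_3^N}F(c)=(-1)^N\kappa(F). \tag{3}$$

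**Lemma 9.** Let $F$ be balanced in $N$ variables.

**(i)** Let $H$ be a homogeneous factor of $F$, and let $z$ be a new variable. Suppose $H'$ is homogeneous of degree $\deg H+2$, and its coefficient $[z^2]H'$ equals $\pm H$. Replacing $H$ by $H'$ preserves balance, and preserves $\kappa$ up to sign.

**(ii)** Add $k$ new variables. Let $\ell_1,\dots,\ell_k$ be linear forms and let $G$ be homogeneous of degree $2N$, all in the $N+k$ variables. Suppose each $c\in\mathbb F_3^N$ extends uniquely to a common zero of the $\ell_i$, and $G$ takes the value $F(c)$ there. Then $G\prod_i\ell_i^2$ is balanced and has the same $\kappa$ as $F$.

*Proof.* Part (i) follows by extracting the coefficient of $z^2$ first.

For (ii), note that $\prod_i(1-\ell_i^2)$ is the indicator function of the common zeros. Hence

$$\sum_{\mathbb F_3^N}F=\sum_{\mathbb F_3^{N+k}}G\prod_i(1-\ell_i^2)=(-1)^k\sum_{\mathbb F_3^{N+k}}G\prod_i\ell_i^2,$$

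because the omitted terms have degree less than $2(N+k)$. Apply (3) to both sides. ∎

### 5.2 From formulas to products of linear forms

**Lemma 10.** Let $\varphi$ be a 3-CNF formula with $m$ clauses and at most one satisfying assignment. In polynomial time one can construct a balanced product $F$ of $24m$ nonzero linear forms, each with at most four terms, such that $\kappa(F)\ne0$ if and only if $\varphi$ is satisfiable.

*Proof.* Discard unused variables, and repeat literals so that each clause has exactly three literal occurrences.

For each occurrence $j$, introduce indeterminates $a_j,b_j,s_j,z_j$. Order the occurrences of each Boolean variable cyclically, and let $j^+$ be the successor of $j$. Put $(p_j,q_j)=(b_j,a_j)$ if $j$ is a positive occurrence, and $(p_j,q_j)=(a_j,b_j)$ otherwise. Let $B_j$ be the sum of the three $b_i$ in the clause containing $j$. Define

$$F=\prod_j a_jb_js_j\,\bigl(z_j^2-(p_j+s_j)^2\bigr)\bigl(z_j^2-(q_j+s_{j^+})^2\bigr)(a_j+B_j).$$

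This is a product of $24m$ linear forms in $12m$ variables.

Extracting the coefficient of $z_j^2$ replaces the two factors containing $z_j$ by $-(p_j+s_j)^2-(q_j+s_{j^+})^2$. The squares of single variables in this expression cannot contribute to $\kappa$, because of the factor $\prod_j a_jb_js_j$. Since $-2=1$, it follows that $\kappa(F)$ is the coefficient of $\prod_j a_jb_js_j$ in

$$\prod_j(p_js_j+q_js_{j^+})\cdot\prod_j(a_j+B_j).$$

To use each $s_j$ exactly once, the occurrences of a Boolean variable must all choose the $p$-term ("true") or all choose the $q$-term ("false"). The second product must then supply $a_j$ for each true literal and $b_j$ for each false literal. A clause with $k$ false literals does so in $k!$ ways. For $0\le k\le3$, this is zero modulo 3 exactly when $k=3$.

So each unsatisfying assignment contributes $0$, and a satisfying assignment contributes $\pm1$. ∎

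### 5.3 From products to graphs

Call a loopless multigraph $G=(V,E)$ *balanced* if $|E|=2(|V|-1)$. Orient its edges, choose a vertex $o$, and put

$$W(G)=\sum_{\substack{c:V\to\mathbb F_3\\ c_o=0}}\ \prod_{uv\in E}(c_u-c_v).$$

The orientation affects only the sign. The choice of $o$ is irrelevant, because the product is invariant under adding a constant to $c$. By (3), $W(G)$ equals $\pm\kappa$ of the product with $c_o=0$.

**Lemma 11.** From $F$ as in Lemma 10, one can construct in polynomial time balanced multigraphs $G_1,G_2$ with $W(G_i)=\pm\kappa(F)$, such that $G_1$ has $O(m)$ edges, and $G_2$ is planar with $O(m^2)$ edges.

*Proof.* Let $o$ be a symbol for the constant $0$. A *node* is a variable or $o$. We obtain $G_1$ by Steps 1 and 3 below, and $G_2$ by all three steps.

*Step 1: two kinds of factors.* Using $-x=x+x$, write each linear factor as a sum $x_1+\dots+x_k$ of at most eight variables, with repetitions allowed. Put $r_0=o$, introduce new variables $w_i,r_i$ for $1\le i\le k$, and replace the factor by

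$$(r_k-o)\prod_{i=1}^k(w_i+r_{i-1}+x_i)^2\,(r_i+w_i+o)^2 .$$

Setting the squared forms to zero determines the new variables uniquely and gives $r_i=x_1+\dots+x_i$. By Lemma 9(ii), $\kappa$ is unchanged. We now have $O(m)$ factors, each of the form $u-v$ or $(u+v+w)^2$ on distinct nodes.

*Step 2: removing crossings.* Draw the incidence graph between nodes and factors with straight edges in general position. There are $O(m^2)$ crossings. Direct each edge from its node to its factor.

Around each crossing, cut out a small disc. Place new variables $a,b$ where the two edges enter the disc, and $a',b'$ where they respectively leave it. Their cyclic order is $a,b,a',b'$. Place a new variable $z$ at the centre, and add the factors

$$(a+b+z)^2,\qquad(a'+b+z)^2,\qquad(a+b'+z)^2 .$$

These occupy three different sectors of the disc, so they can be drawn without crossings. This is an analogue of the familiar crossover built from three XOR gates.

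Each remaining piece of an edge either joins two nodes $u,v$ or ends at an original factor. In the first case, put the factor $(u-v)^2$ on the piece. In the second, let the original factor use the node at the start of the piece in place of the edge's original node.

Each crossing adds five variables and five squared forms: three inside its disc and two on its incoming pieces. All these forms vanish exactly when every new variable along an original edge equals that edge's node, and $z=-a-b$ in every disc. By Lemma 9(ii), $\kappa$ is unchanged. The incidence graph is now planar.

*Step 3: removing factors on three nodes.* Write

$$L(a,b,c)=a+b+c,\qquad Q(a;b,c)=(a-b)^2+(a-c)^2 .$$

The following identities hold over $\mathbb F_3$:

$$[z^2]\ Q(z;a,b)\,L(z,b,c)\,L(z,c,a)=-L(a,b,c)^2, \tag{4}$$

$$[z^2]\ (z-a)\,L(z,a,b)\,L(z,b,c)\,L(z,c,a)=Q(a;b,c), \tag{5}$$

$$[z^2]\ (z-a)(z-b)(z-c)=-L(a,b,c). \tag{6}$$

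Indeed, the left side of (4) is

$$2(b+c)(c+a)-2(a+b)(a+b+2c)+a^2+b^2=-(a+b+c)^2+3c^2 .$$

The left side of (5) is

$$-2a(a+b+c)+a^2+b^2+c^2+3(ab+bc+ca)=Q(a;b,c)+3(ab+bc+ca-a^2).$$

Identity (6) is immediate.

Apply Lemma 9(i), each time with a fresh variable $z$. First replace every factor $L^2$ using (4), then every $Q$ using (5), and finally every $L$ using (6). Each original factor $L^2$ becomes 16 differences, with 7 new variables.

These replacements preserve planarity of the incidence graph. A factor on $a,b,c$ and its three incident edges occupy a disc with $a,b,c$ on its boundary. Put $z$ at the centre, and divide the disc into three sectors by spokes to $a,b,c$. In each of (4)–(6), the new three-node factors fit into different sectors, and the new differences run along spokes.

The result is a balanced product of differences of distinct nodes. Take the nodes as vertices and each difference as an edge, so that a squared difference gives two parallel edges. ∎

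### 5.4 Book embeddings

A *$d$-page embedding* of a multigraph numbers its vertices $0,\dots,M$ and partitions its edges into $d$ pages. No page may contain two edges $(i,j)$ and $(i',j')$ with $i<i'<j<j'$.

**Lemma 12.** From $F$ one can construct in polynomial time two balanced multigraphs with $W=\pm\kappa(F)$: one with a 2-page embedding and $O(m^2)$ edges, and one with a 3-page embedding and $O(m\log m)$ edges.

*Proof.* Replace an edge by a path, and double every edge of the path except the last. By Lemma 9(ii), this preserves balance, and preserves $W$ up to sign. Parallel edges may share a page. It therefore suffices to embed subdivisions of $G_2$ and $G_1$ of the stated sizes.

*Two pages* (following an idea of Pach and Wenger [PW]). Draw $G_2$ in the plane, adding temporary edges to connect it if necessary. The boundary of a thin neighbourhood of a spanning tree is a simple closed curve. It misses the tree and crosses each other edge twice.

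At each vertex, push the curve inward between two consecutive edges until it touches the vertex. This creates no new crossings. Subdivide the edges at their crossings with the curve.

All vertices now lie on the curve, and every edge lies on one side of it. Number the vertices along the curve and use the two sides as pages.

*Three pages* (the bound is due to Enomoto and Miyauchi [EM]; we give a short argument). We place vertices from left to right. We keep three stacks of *open* edges, whose left endpoint has been placed but whose right endpoint has not.

First place the vertices of $G_1$. For each incident edge of $G_1$, the vertex pushes an open edge onto stack 1, tagged with the index of that incident edge. A *move* places a new vertex, which closes the top edge of one stack and opens an edge with the same tag on another.

Sort stack 1 by tag using radix sort. For each bit, starting with the least significant, move every item to stack 2 or 3 according to that bit. Then move all of stack 2, followed by all of stack 3, back to stack 1. Each pass is stable, so $O(m\log m)$ moves suffice.

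Equal tags are now adjacent. Repeatedly place a vertex that closes the top two edges of stack 1. The edges with any one tag form a path subdividing the corresponding edge of $G_1$. Each stack is a page, because its edges are closed in last-in, first-out order. ∎

### 5.5 From book embeddings to posets

**Lemma 13.** Let $G$ be a balanced multigraph with a $d$-page embedding on vertices $0,\dots,M$, where $d\ge2$. In polynomial time one can construct a poset $P_G$ with $3M+1$ elements and dimension at most $d$, such that $e(P_G)\equiv\pm W(G)\pmod 3$.

*Proof.* Take a chain $v_0\prec\dots\prec v_M$. For each edge $\varepsilon=(i,j)$ with $i<j$, add an element $\varepsilon$ with $v_i\prec\varepsilon\prec v_j$. Let $P_G$ be the transitive closure.

*The count.* A linear extension assigns each edge $(i,j)$ to one of the gaps $i+1,\dots,j$, where gap $l$ lies between $v_{l-1}$ and $v_l$. It then orders each gap arbitrarily. An assignment with $k_l$ edges in gap $l$ thus contributes $\prod_l k_l!$.

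Since $\sum_l k_l=2M$, this contribution vanishes modulo 3 unless every $k_l=2$. Hence, in $\mathbb F_3$,

$$e(P_G)=2^M\,\kappa\Bigl(\prod_{(i,j)\in E}(g_{i+1}+\dots+g_j)\Bigr)=\sum_{g\in\mathbb F_3^M}\ \prod_{(i,j)\in E}(g_{i+1}+\dots+g_j),$$

where the second equality is (3). The substitution $c_i=g_1+\dots+g_i$ turns the last sum into $\pm W(G)$.

*The dimension.* Fix a total order on the edges in which the length $j-i$ is nondecreasing. For each page $r$, form a list $R_r$ by concatenating blocks $0,\dots,M$. Block $i$ consists of:

1. the edges not on page $r$ with right endpoint $i$, in increasing order;
2. the element $v_i$;
3. the edges on page $r$ with left endpoint $i$, in decreasing order.

Each $R_r$ is a linear extension of $P_G$. It remains to show that every incomparable pair occurs in both orders.

An edge $(i,j)$ is incomparable with $v_l$ only if $i<l<j$. It then precedes $v_l$ in the list of its own page, and follows $v_l$ in every other list.

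Two edges $(i,j)$ and $(i',j')$ are incomparable only if $i<j'$ and $i'<j$. If they are on different pages, each comes first in the list of its own page. If they are on the same page, their intervals are nested, possibly equal. The edge that is larger in the fixed order then comes first in the list of that page, and second in every other list.

So $P_G$ is the intersection of $R_1,\dots,R_d$. ∎

**Proof of Theorem 3.** Let $\varphi$ be as in Theorem B. Lemmas 10–13 produce, in polynomial time, a poset of dimension at most two with $O(m^2)$ elements, and a poset of dimension at most three with $O(m\log m)$ elements. For each, the number of linear extensions is nonzero modulo 3 exactly when $\varphi$ is satisfiable.

An algorithm with either running time in Theorem 3 would therefore decide $\varphi$ in time $2^{o(m)}$, contradicting Theorem B. ∎
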